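\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-2}
\usepackage{physics}

\begin{document}

\title{Optimal transport speed of a driven inhomogeneous lattice gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a lattice subject to an inhomogeneous force, a chirped modulation can carry atoms inside an island of closed Poincar\'e orbits. We determine how much any modulation can carry. For single-band quantum dynamics with force gradient $\Delta$ and rms tunneling $\bar J$, we prove that no waveform sustains transport of more than a constant times $(\bar J/v)^2(1+\sqrt{v/\Delta})$ orthogonal states at speed $v$. A chirped frequency comb attains this limit for an arbitrary cloud on the slope of a harmonic trap, up to a constant factor when $v$ is far from $\Delta$ and the distance is not exponentially long, and up to logarithms otherwise. The optimal speed of a gas filling $N$ states is at first independent of $N$, then falls as $N^{-2/3}$, and finally as $N^{-1/2}$. In the first two regimes, islands of closed orbits are optimal carriers up to these factors.
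\end{abstract}

\maketitle

A static force cannot move atoms far through a single lattice band, because they Bloch oscillate~\cite{bloch}. Modulation near the Bloch frequency restores long-range motion~\cite{haller,alberti}. If the force is inhomogeneous, this resonance is local. Cao \emph{et al.}~\cite{cao} showed that it then opens an island of closed stroboscopic Poincar\'e orbits, that a condensate in the island moves with little spreading, and that a chirp pumps atoms against the force. They suggested that more elaborate waveforms could give general control of transport. In this work we find the limit of such control. For a gas which fills $N$ quantum states, we bound the speed reachable with any waveform and construct a waveform which reaches the bound.

Several ingredients of our construction have a long history. A chirped island is an accelerator bucket~\cite{mcmillan}, and the crossover from such classical phase locking to quantum ladder climbing is well understood~\cite{barth,armon}. Ali, Holthaus, and Meier quantized the resonance islands of a lattice in a modulated parabolic trap~\cite{ali}. Multitone drives have been proposed for addressing individual bonds~\cite{gadway,pepino}. These works analyze particular drives. General limits on macroscopic transport~\cite{faupin,vanvu} give a speed set by the tunneling rate and do not exploit the on-site potential, while time-optimal protocols have been found for single states in lattices with separately controlled bonds~\cite{stepanenko,makarevich}. The idea of gaining a power of $N$ from orthogonality underlies the Strichartz inequalities for orthonormal functions~\cite{frank}. Here we need such a gain for a drive of arbitrary strength and duration, and to our knowledge the resulting law is new.

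We consider noninteracting atoms in one tight-binding band, with $\hbar$ and the lattice spacing set to one. The Hamiltonian is
\begin{align}
H=U_X-F(t)X-J(t)(S+S^\dagger),
\label{eq:H}
\end{align}
where $X\ket{n}=n\ket{n}$ and $S\ket{n}=\ket{n+1}$. The site energies $U_n$ define local Bloch frequencies $\omega_n=U_{n+1}-U_n$. We allow any landscape with
\begin{align}
0<\Delta\le\omega_{n+1}-\omega_n\le\Lambda ;
\label{eq:landscape}
\end{align}
a harmonic trap has $\Lambda=\Delta$. The tunneling $J(t)$ and the uniform force $F(t)$, which describes shaking, are arbitrary. We write $\bar J$ for the rms value of $J$ over the duration $T$ of the drive.

The gas is described by a one-body density matrix $\rho$ of unit trace, and we say that it fills $N$ states if no eigenvalue of $\rho$ exceeds $1/N$. This covers $N$ polarized fermions, thermal bosons, and a condensate whose initial state fluctuates from shot to shot. Its mean speed is $v=|\Tr\rho D|/T$, where $D=X(T)-X(0)$ is the Heisenberg displacement. Below, $c$ and $C$ denote positive universal constants whose values may change.

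Our first result is that every drive and every such gas obey
\begin{align}
v^2\le\frac{64\bar J^2}{N}\left[2+\frac{2\pi}{\Delta T}+47\left(\frac{\Lambda^2\bar J^2}{N\Delta^4}\right)^{1/3}\right],
\label{eq:bound}
\end{align}
in addition to the elementary limit $v\le2\bar J$. No rotating-wave or semiclassical approximation is involved. In a harmonic trap, once the distance $vT$ exceeds $\sqrt{v/\Delta}$, we have $1/\Delta T\le\sqrt{v/\Delta}$. Keeping twice the larger of the last term and the first two in Eq.~\ref{eq:bound} then gives the carrying capacity
\begin{align}
N\le805\,\frac{\bar J^2}{v^2}\,\ell,\qquad \ell\equiv1+\sqrt{v/\Delta}.
\label{eq:capacity}
\end{align}

Our second result is that amplitude modulation alone attains this capacity, against the force. Take $F=0$ and $U_n=\Delta(n+\delta)^2/2$ with $0\le\delta<1$, and consider any $N$ orthonormal orbitals supported on the sites $1,\dots,w$. Choose a speed $v$, an integer distance $L\ge2$, and a tolerance $\epsilon\le1/2$, such that
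\begin{align}
\kappa\equiv\max\left(\sqrt{v/\Delta},\sqrt{\Delta/v}\right)\ge C\ln(L/\epsilon).
\label{eq:range}
\end{align}
Then there is a modulation with
\begin{align}
0\le J(t)\le Cv\sqrt{1+N/\ell}
\label{eq:cost}
\end{align}
which, in a time $t_0+L/v$, takes each orbital to within $\epsilon$ in norm of a wave packet of width $O(\ell)$ centered at or beyond site $w+L$. The loading time $t_0$ is independent of $L$, and $\Delta t_0$ is bounded by a fixed polynomial in $w$, $\kappa$, and $1/\epsilon$. For $\epsilon=c/\sqrt N$ and $L$ above a fixed polynomial in $w$ and $\kappa$, the mean speed including loading is at least $v/4$.

If Eq.~\ref{eq:range} fails, let $\lambda$ be its right side, so that $\Delta/\lambda^2<v<\Delta\lambda^2$. Running the protocol at the higher speed $\Delta\lambda^2$ then raises the amplitude in Eq.~\ref{eq:cost} by at most a factor $\lambda^4$.

Together the two results fix the best long-distance speed available with $0\le J\le J_m$:
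\begin{align}
v_{\rm opt}\asymp
\begin{cases}
J_m, & N\le N_1,\\
\left(J_m^4/\Delta N^2\right)^{1/3}, & N_1\le N\le N_1^4,\\
J_m/\sqrt N, & N\ge N_1^4,
\end{cases}
\label{eq:law}
\end{align}
where $N_1=\sqrt{J_m/\Delta}$. The upper and lower bounds differ by a universal constant when Eq.~\ref{eq:range} holds with $\epsilon=c/\sqrt N$, and by a power of $\ln(NL)$ otherwise.

These laws have a simple reading in terms of Poincar\'e orbits. A tone which moves atoms at speed $v$ needs an amplitude of order $v$, so the available power supports about $(\bar J/v)^2$ tones. Each holds about $\sqrt{v/\Delta}$ states in its island, or one state if the island is too small to be quantized. Equation~\ref{eq:capacity} says that no other mechanism, including chaotic transport or quantum interference, improves on this count by more than a constant. A single chirped island at full amplitude holds about $N_1$ states, so using it in batches gives a speed of order $J_mN_1/N$. The middle line of Eq.~\ref{eq:law} is faster by $(N/N_1)^{1/3}$. For scale, the parameters reported in Ref.~\cite{cao} correspond to $\Delta\approx2\pi\times0.047$~Hz and $\ell\approx90$.

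We begin the proof of Eq.~\ref{eq:bound} with a simple model in which each atom keeps its initial Bloch frequency. A gauge transformation which leaves $X$ unchanged absorbs $F(t)$ into the phase of $J(t)$, so we take the hopping to be $-JS-J^*S^\dagger$. For a time interval $[0,\tau]$, define
\begin{align}
A_n(t)=\int_0^tJ(t')e^{i\omega_nt'}dt',\qquad E=\int_0^\tau|J|^2dt .
\end{align}
The Montgomery--Vaughan inequality~\cite{mv} states that $\int_0^\tau|\sum_nz_ne^{i\omega_nt}|^2dt\le(\tau+\tau_0)\sum_n|z_n|^2$, with $\tau_0=2\pi/\Delta$, whenever the real frequencies $\omega_n$ differ pairwise by at least $\Delta$. Its dual form gives, for $t\le\tau$,
\begin{align}
\sum_n|A_n(t)|^2\le Q\equiv(\tau+\tau_0)E .
\label{eq:sieve}
\end{align}
The bonds therefore share a fixed amount of drive power.

To convert this into a statement about the gas, define for real $N>0$ the Ky Fan norm
\begin{align}
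\|D\|_{(N)}=\sup\left\{|\Tr\Gamma D|:\ \|\Gamma\|\le1,\ \|\Gamma\|_1\le N\right\}.
\end{align}
Here $\|\cdot\|_1$ is the trace norm, and $\|\cdot\|_2$ will denote the Hilbert--Schmidt norm. Choosing $\Gamma=N\rho$ shows that $NvT\le\|D\|_{(N)}$. The definition implies $\|D\|_{(N)}\le\|D\|_1$ and $\|D\|_{(N)}\le\sqrt N\|D\|_2$. It also implies $\|D\Pi\|_{(N)}\le\|D\|_{(N')}$ for a projector $\Pi$ of rank at most $N'$. Finally, the norm is unitarily invariant, so the norm of the displacement is subadditive over consecutive time intervals.

With frozen Bloch frequencies, the displacement over $[0,\tau]$ takes its first-order form
\begin{align}
D_1=i\sum_nA_n(\tau)\ket{n+1}\!\bra{n}+{\rm H.c.}
\label{eq:D1}
\end{align}
Equation~\ref{eq:sieve} gives $\|D_1\|_{(N)}\le\sqrt{2NQ}$, which would imply $v\lesssim\bar J/\sqrt N$ at long times. This conclusion is false in the middle regime of Eq.~\ref{eq:law}, since an atom in a chirped island changes its Bloch frequency and stays resonant.

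The key step is to show that few states can violate the frozen-frequency estimate during a short interval. The exact Heisenberg equations are
\begin{align}
\dot X=iJS-iJ^*S^\dagger,\qquad \dot S=iS\,\omega_X .
\label{eq:heis}
\end{align}
The drive is absent from the second equation because the hopping commutes with $S$. We apply these equations to a site state $\ket n$. Its position moments stay finite, since the $j$th Dyson term in the hopping extends over at most $j$ sites in each direction and has norm at most $(2\int|J|dt)^j/j!$.

Let $r_n(t)=\|(X(t)-n)\ket n\|$. By Eqs.~\ref{eq:landscape} and \ref{eq:heis}, the unit vector $\xi(t)=e^{-i\omega_nt}S(t)\ket n$ obeys $\|\dot\xi\|\le\Lambda r_n$. Integration by parts gives
\begin{align}
\int_0^tJS\ket n dt'=A_n(t)\xi(t)-\int_0^tA_n\dot\xi\,dt' .
\label{eq:parts}
\end{align}
The term $J^*S^\dagger$ is treated in the same way, using $e^{i\omega_{n-1}t}S^\dagger(t)\ket n$ and $A_{n-1}^*$. Thus $(X(t)-n)\ket n$ is the sum of a boundary term and an integral term, whose norms are at most
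\begin{align}
b_n=|A_n|+|A_{n-1}|,\qquad y_n=\Lambda\int_0^tb_nr_n\,dt' ,
\end{align}
respectively. In particular $\dot y_n\le\Lambda b_n(b_n+y_n)$. If $\beta_n$ is the rms value of $b_n$ on $[0,\tau]$, Gr\"onwall's inequality yields
\begin{align}
y_n(\tau)\le\Lambda\tau\beta_n^2\,e^{\Lambda\tau\beta_n}.
\label{eq:gronwall}
\end{align}

Call a site weakly driven if $\Lambda\tau\beta_n\le1$, and strongly driven otherwise. Equation~\ref{eq:sieve} bounds both $\sum_nb_n^2$ and $\sum_n\beta_n^2$ by $4Q$, so at most $4\Lambda^2\tau^2Q$ sites are strongly driven. Let $\Pi$ project onto them. In the remaining columns of $D$, the boundary terms form an operator of Hilbert--Schmidt norm at most $2\sqrt Q$. The integral terms form one of trace norm at most $\sum y_n\le4e\Lambda\tau Q$. Hence
\begin{align}
\|D\|_{(N)}\le2\sqrt{NQ}+4e\Lambda\tau Q+\|D\Pi\|_{(N)} .
\label{eq:split}
\end{align}

The last term describes a smaller gas, and we bound it by repeating the argument on shorter intervals. We claim that on any interval
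\begin{align}
32\Lambda^2\tau^2Q\le N\quad\Longrightarrow\quad\|D\|_{(N)}\le8\sqrt{NQ}.
\label{eq:short}
\end{align}
Under this hypothesis the first two terms of Eq.~\ref{eq:split} sum to at most $4\sqrt{NQ}$, and $\Pi$ has rank at most $N/8$. For $N<8$ we have $\Pi=0$ and the claim follows. Now assume the claim for $N/8$, and cut the interval in two so that $\tau_1^2E_1=\tau_2^2E_2$. H\"older's inequality gives, for any partition,
\begin{align}
\sum_j(\tau_j^2E_j)^{1/3}\le(\tau^2E)^{1/3}.
\label{eq:holder}
\end{align}
Both pieces thus have $\tau_j^2E_j\le\tau^2E/8$, and satisfy the hypothesis with $N/8$ in place of $N$. Since $Q_1+Q_2\le Q$,
\begin{align}
\|D\Pi\|_{(N)}&\le\|D\|_{(N/8)}\le8\sqrt{N/8}\left(\sqrt{Q_1}+\sqrt{Q_2}\right)\nonumber\\
&\le4\sqrt{NQ},
\end{align}
which proves Eq.~\ref{eq:short} by induction.

To treat the whole drive, divide $[0,T]$ into consecutive pieces, ending each as soon as $\tau_j=\tau_0$ or $64\tau_0\Lambda^2\tau_j^2E_j=N$. Every piece satisfies the hypothesis of Eq.~\ref{eq:short}. By Eq.~\ref{eq:holder}, their number is
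\begin{align}
\nu\le1+T/\tau_0+4T\left(\tau_0\Lambda^2\bar J^2/N\right)^{1/3}.
\end{align}
Subadditivity and the Cauchy--Schwarz inequality give $NvT\le8[N(T+\nu\tau_0)\bar J^2T]^{1/2}$. This implies Eq.~\ref{eq:bound}, because $4(2\pi)^{4/3}<47$.

We now construct the drive which attains the bound, starting from a single tone. For a path $x(t)$, choose a phase with $\dot\Phi=\Delta(x+\delta)$ and pass to the frame rotated by $e^{i\Phi X}$. Up to a scalar, the Hamiltonian becomes $\Delta P^2/2-J(e^{i\Phi}S+{\rm H.c.})$, with $P=X-x(t)$. The resonant part of a tone $2a(t)\cos\Phi$ in $J$ thus gives
\begin{align}
h=\frac{\Delta}{2}P^2-a(t)(S+S^\dagger).
\label{eq:h}
\end{align}
We first find states transported by $h$, and afterwards bound the effect of all omitted terms. Throughout we use the fact that a trial state $\phi(t)$ departs from the exact evolution by at most the time integral of its residual $\|(i\partial_t-H)\phi\|$.

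For $v\ge\Delta$ the carriers are islands. Let $x$ move at a constant speed $u\in[v,2v]$, and set $a=8v$. In the quasimomentum representation $X=i\partial_k$ and $S=e^{-ik}$. Substituting $e^{-ix(t)k-i\mathcal Et}f(k)$ and shifting the zero of energy leads to the tilted washboard problem~\cite{gluck}
\begin{align}
-\frac\Delta2f''+Vf=\mathcal Ef,\quad V=2a(1-\cos k)-uk .
\label{eq:well}
\end{align}
Its classical bound orbits are the closed orbits which do not wrap the Brillouin zone. Impose $f(\pm\pi)=0$. Since $V\le3v$ for $|k|\le1/2$, comparison with a box of unit width puts the $j$th level below $3v+\pi^2j^2\Delta/2$. The lowest $q=\lfloor\kappa\rfloor$ levels therefore lie below $a$. Their real normalized eigenfunctions have $\|f'\|=O(\kappa)$, $\|f''\|=O(\kappa^2)$, and $\max f^2=O(\kappa)$.

For $\pi/2\le|k|\le\pi$ we have $V\ge6a/5$, so Eq.~\ref{eq:well} gives $(f^2)''\ge4\kappa^2f^2$. By the maximum principle, $f^2\le C\kappa e^{-2\kappa(|k|-\pi/2)}$ there. Thus $f$ and $f''$, and hence $f'$, are $O(e^{-c\kappa})$ for $|k|\ge3\pi/4$. Multiply $f$ by a fixed smooth cutoff which equals one for $|k|\le3\pi/4$ and vanishes near $\pm\pi$. The resulting $q$ trial states are periodic in $k$ for every real $x$, and are orthonormal up to $O(e^{-c\kappa})$. They have mean position $x(t)$, width $O(\kappa)$, and residual $O(\Delta e^{-c\kappa})$. Their error after a time $L/v$ is $O(Le^{-c\kappa})$.

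For $v<\Delta$ each tone instead carries $q=1$ state by a sequence of $\pi$ pulses. We will need a standard averaging estimate. Write an interaction-picture Hamiltonian as $H_I=H_r+H'$, and suppose that the solution $\phi$ for $H_r$ stays in the range of a projector $\Pi_0$. With $Y=\int_0^tH'\Pi_0\,dt'$, the trial state $(1-iY)\phi$ has residual $\|(H_IY-YH_r)\phi\|$. Neglecting $H'$ therefore causes an error of at most
\begin{align}
\max_t\|Y\|\left[1+\int\left(\|H_I\|+\|H_r\|\right)dt\right].
\label{eq:avg}
\end{align}

To move an atom from $n$ to $n+1$, hold $x=n+1/2$ for a time $\tau=1/2v$. The two sites form the ground doublet of $h_0=\Delta P^2/2-\Delta/8$, with energy zero and gap $\Delta$. Take $a=\Theta p(t)$ with $0<\Theta\le\pi$. Here $p$ is the convolution of a unit-area box of width $\tau/2$ with $s=\lfloor\kappa/4\rfloor$ unit-area boxes of width $\tau/2s$. It satisfies $p\le2/\tau$, $\int|\dot p|dt\le4/\tau$, and $\int|p^{(j)}|dt\le(4s/\tau)^j$ for $j\le s$.

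Let $\mathcal U$ be the propagator of this pulse in the interaction picture of $h_0$. Conjugating $\mathcal U$ by $e^{ih_0t'}$ simply delays the pulse by $t'$. Differentiating the Dyson series $s$ times with respect to $t'$ gives, for any normalized doublet state $\phi$,
\begin{align}
\|h_0^s\,\mathcal U\phi\|\le\sum_j\left(\frac{4sj}{\tau}\right)^s\frac{(2\Theta)^j}{j!}\le e^{2e\Theta}\left(\frac{4s^2}{\tau}\right)^s,
\end{align}
where we used $j^s\le s!\,e^j$. Since $4s^2/\Delta\tau\le1/2$, the amplitude left outside the doublet is $O(e^{-c\kappa})$.

By reflection symmetry about $x$, the even and odd doublet states do not mix, and return to themselves with amplitudes $z_\pm$ of modulus $1-O(e^{-c\kappa})$. Equation~\ref{eq:avg}, with $H_r$ the coupling inside the doublet and $\|Y\|=O(1/\Delta\tau)$, gives $z_\pm=e^{\pm i\Theta}+O(\kappa^{-2})$. By continuity their relative phase is exactly $\pi$ for some $\Theta=\pi/2+O(\kappa^{-2})$. That pulse takes $\ket n$ to $\ket{n+1}$, up to a phase and an error $O(e^{-c\kappa})$. The error after $2L$ pulses is again $O(Le^{-c\kappa})$.

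In either regime we combine $M=\lceil N/q\rceil$ carriers. Measuring time from the end of loading, carrier $m=1,\dots,M$ starts at site $mR$, where $R\ge w$ is a large integer. We let the train expand as it travels, which keeps the total crosstalk bounded independently of $L$. Islands are given the speeds $u_m=v(1+m/M)$. Pulses are grouped into cycles of $2M$, and the tone of carrier $m$ is on during the first $M+m$ pulses of each cycle. In both cases every carrier advances between $L$ and $2L$ sites in the time $L/v$. The full drive is
\begin{align}
J(t)=a(t)\Big[10\sqrt M+2\sum_{m\ {\rm on}}\cos\Phi_m(t)\Big].
\label{eq:comb}
\end{align}

To keep its peak small we use the Rudin--Shapiro signs $\eta_j=\pm1$, a known choice for multitone signals~\cite{boyd}. They obey $|\sum_{j=1}^{M'}\eta_je^{ij\theta}|\le5\sqrt{M'}$ for all $M'$ and $\theta$~\cite{rudin}. Set $e^{i\Phi_m}=\eta_{M+1-m}$ at $t=0$ for islands, and at the start of every pulse otherwise. Such a reset changes a site state only by a phase. The tones which are on have consecutive indices ending at $M$, and their paths $x_m$ are equally spaced. The inequality therefore applies at all times and gives $0\le J\le20a\sqrt M$. Since $a=O(v)$ and $q\ge c\ell$, this is Eq.~\ref{eq:cost}.

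Next we bound the effect of the other tones, the counter-rotating terms, and the offset in Eq.~\ref{eq:comb}, using a high-frequency expansion~\cite{rahav}. In the frame of carrier $m$ the exact Hamiltonian is $h+B$, with $B=-agS+{\rm H.c.}$ If the carrier's tone is off, $x_m$ is its site and the hopping term is omitted from $h$. The function $g=\sum_jd_je^{i\theta_j}$ has $O(M)$ terms, with phases $\Phi_m$ and $\Phi_m\pm\Phi_{m'}$, excluding $\Phi_m-\Phi_m$. Throughout the island protocol, or within each pulse, $|\ddot\theta_j|\le4\Delta v$ and
\begin{align}
|\dot\theta_j|\ge\Omega(t)\equiv\frac\Delta2\left(R+\frac{vt}{M}\right).
\end{align}
In this paragraph and the next we set $\Delta=1$ and let $O(\cdot)$ include factors polynomial in $M$ and $\kappa$. Define $g_\mu=\sum_jd_je^{i\theta_j}/(i\dot\theta_j)^\mu$ for $\mu=1,2$, and
\begin{align}
G&=-(ag_1-\dot ag_2)S+{\rm H.c.}, & W&=i[G,X],\nonumber\\
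G_2&=-ag_2S+{\rm H.c.}, & K&=\tfrac12\{P,i[G_2,X]\}.
\end{align}
Differentiation gives $\dot G=B+O(\Omega^{-2})$ and $\dot G_2=G+O(\Omega^{-2})$, with remainders linear in $S$ and $S^\dagger$. Functions of $S$ commute, so
\begin{align}
e^{iG}(i\partial_t-h-B)e^{-iG}={}&i\partial_t-h-\tfrac12\{P,W\}\nonumber\\
&-\tfrac12W^2+\dot G-B .
\label{eq:gauge}
\end{align}

Let $\phi$ be an island trial state, or the solution for $h$ during one pulse starting from the carrier's site. Apply Eq.~\ref{eq:gauge} to $(1-iK)\phi$ and use
\begin{align}
(i\partial_t-h)(1-iK)={}&(1-iK)(i\partial_t-h)\nonumber\\
&+\dot K+i[h,K].
\end{align}
The term $\dot K$ cancels $\frac12\{P,W\}$ at order $\Omega^{-1}$. Apart from the residual of $\phi$ itself, every remaining term contains $\Omega^{-2}$ or a higher inverse power. Each involves at most two powers of $P$ acting on $\phi$, or one acting on its residual. These vectors have norms polynomial in $\kappa$, by the bounds on $f'$ and $f''$ or by the Dyson series. The additional residual is thus $O(\Omega^{-2})$, and $\int_0^\infty\Omega^{-2}dt=4M/vR$ is $O(1/R)$. The dressing $e^{-iG}(1-iK)$ equals the identity at the ends of each pulse, and changes an island state by $O(1/R)$ at the two ends of the protocol. The total error is therefore at most $CLe^{-c\kappa}+O(1/R)$. Given Eq.~\ref{eq:range}, this is below $\epsilon/2$ for some $R$ polynomial in $w$, $\kappa$, and $1/\epsilon$.

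It remains to load the carriers. Truncate each initial carrier state to $|n-mR|<R/2$ and orthonormalize within each carrier. This changes the states by $O(\kappa^2/R+e^{-c\kappa})$, which we can take below $\epsilon/4$. It leaves at least $N$ orthonormal targets on the sites $1,\dots,Z$, where $Z=(M+1)R$. Some element of $SU(Z)$ maps the given orbitals to these targets up to a common phase. It factors into $O(Z^2)$ rotations of neighboring sites~\cite{reck}, each a product of three rotations about equatorial axes.

Such a rotation on the bond $(n,n+1)$ is generated by $J=2a_0[1+\cos(\omega_nt+\vartheta)]$, applied for a time at most $\pi/a_0$. In the interaction picture of $U_X$, every other coupling which touches these $Z$ sites oscillates at a frequency of at least $\Delta/2$. Equation~\ref{eq:avg} then bounds the error per rotation by $O(a_0/\Delta)$. Choosing $a_0=c\epsilon\min(\Delta,v)/Z^2$ respects Eq.~\ref{eq:cost} and keeps the total loading error below $\epsilon/4$. We fix $t_0=CZ^2/a_0$ in advance, wait with $J=0$ if necessary, and include the known phases $e^{iU_nt_0}$ in the targets.

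The stray amplitude cannot cancel the mean displacement. Let $L\ge\max(Z,vt_0)$, so that the protocol lasts at most $2L/v$. Equations~\ref{eq:cost} and \ref{eq:heis} give $\|X\psi\|\le C\sqrt NL$ for each final orbital $\psi$, and the same holds for its target packet. Their mean positions then differ by at most $C\epsilon\sqrt NL$, which is below $L/2$ for $\epsilon=c/\sqrt N$. The mean speed is at least $v/4$, and the second result is proved.

For large $N$ the same arguments determine the prefactor to within $\pi/2$. Keep the harmonic trap and $F=0$, with $2\delta$ not an integer, so that the frequencies $\pm\omega_n$ are separated by some $\Delta'>0$. Fix $J_m$, and let $\sigma$ be the standard deviation of $J(t)$ over the drive. On weakly driven sites, Eq.~\ref{eq:gronwall} gives $\|\xi(\tau)-\xi(0)\|\le(1+e)\Lambda\tau\beta_n$. By Eq.~\ref{eq:parts} these sites contribute at most $4(1+2e)\Lambda\tau Q$ to $\|D-D_1\|_1$, while each strongly driven site contributes at most $4J_m\tau$. At fixed $\tau$, the trace norm of $D-D_1$ is thus bounded independently of $N$.

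Since $D_1$ anticommutes with $(-1)^X$, its spectrum is symmetric, and $N|\Tr\rho D_1|\le(N\sum_n|A_n|^2)^{1/2}$. The time average $J_0$ of $J$ contributes at most $2J_m/|\omega_n|$ to $A_n$, which is square summable uniformly in $\tau$. The real function $J-J_0$ has equal weight at $\pm\omega_n$, so its amplitudes have squared sum at most $\frac12(\tau+2\pi/\Delta')\int(J-J_0)^2dt$. Summing over equal intervals, and taking $N,T\to\infty$ before $\tau\to\infty$, gives
\begin{align}
v\le\frac{\sigma+o(1)}{\sqrt{2N}} .
\label{eq:prefactor}
\end{align}
Conversely, for a small fixed $\alpha$, widen the first box in $p$ to $(1-\alpha)\tau$ and narrow the others accordingly. Use cycles of $\lceil M/\alpha\rceil$ pulses, of which carrier $m$ skips the last $M-m$. This changes only the constants in the error estimates. The speed is now at least $(1-\alpha)/\tau$. Cross terms between tones average out for large $R$, so for large $N$ and $L$ we have $\sigma^2=2N(\pi/2\tau)^2[1+O(\sqrt\alpha)]$. Provided $J_m\ge15\sigma$, the comb therefore comes arbitrarily close to a fraction $2/\pi$ of Eq.~\ref{eq:prefactor}.

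In conclusion, force inhomogeneity gives a driven lattice a finite carrying capacity, set by the number of resonant tones which the drive can support and the number of states each can hold. For $v\gg\Delta$, the closed orbits identified in Ref.~\cite{cao} attain this capacity when arranged in a chirped comb. The upper bound holds for all waveforms and all landscapes obeying Eq.~\ref{eq:landscape}, so it also limits how fast a protocol can be if it must tolerate an uncertain initial state. The construction assumes a known harmonic trap. Its constants and loading time are far from optimized, and an experiment would also have to keep all tones below the band gap. We have not determined whether the logarithmic losses near $v=\Delta$ and at exponentially long distances are necessary. The exact prefactors in Eq.~\ref{eq:law} and the effect of interactions are further open questions.

\end{document}
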